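\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\FSVT}{{\it FSVT}}
\newcommand{\FMVT}{{\it FMVT}}

\begin{document}
\title[An involution for flagged Grothendieck polynomials]{A sign-reversing involution for flagged Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Matsumura's Jacobi--Trudi type formula for the \emph{flagged Grothendieck polynomials} \cite{Matsumura}. After a change of variables, one sign-reversing involution cancels all terms of the determinant except the tableaux. The same involution proves the formula for the \emph{flagged skew Grothendieck polynomials}.
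\end{abstract}

\section{Introduction}
The Grothendieck polynomials of Lascoux--Sch\"utzenberger \cite{LS} are the $K$-theoretic counterparts of Schubert polynomials. Buch \cite{Buch} described the Grassmannian ones by set-valued tableaux, and Knutson--Miller--Yong \cite{KMY} described the vexillary ones by \emph{flagged set-valued tableaux}. Hudson--Matsumura \cite{HM} found a determinant formula in the vexillary case, and Matsumura \cite{Matsumura} proved that the tableau sum and the determinant agree for every shape and flagging.

To state this result, let $\lambda=(\lambda_1\geq\cdots\geq\lambda_r>0)$ be a partition and let $f=(f_1\leq\cdots\leq f_r)$ be a sequence of positive integers. Write $G_{\lambda,f}(x)$ for the generating function of the set-valued tableaux of shape $\lambda$ whose entries in row $i$ are bounded by $f_i$. Then (Theorem \ref{thmMain})
\begin{equation}\label{eqIntro}
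G_{\lambda,f}(x)=\det\left(\sum_{s\geq0}\binom{i-j}{s}\beta^sG^{[f_i]}_{\lambda_i+j-i+s}(x)\right)_{1\leq i,j\leq r},
\end{equation}
where the functions $G_m^{[p]}(x)$ are given by (\ref{eqGm}) below.

At $\beta=0$, this is the Jacobi--Trudi formula for flagged Schur polynomials, which has a direct proof by the involution of Gessel--Viennot \cite{GV} as well as inductive proofs by Wachs \cite{Wachs}. The proofs for general $\beta$ that we know of follow Wachs: they establish several recurrences, once for the tableaux and once for the determinant. Matsumura uses divided difference operators for straight shapes and four recurrences and boundary conditions for skew shapes. Hwang--Jang--Kim--Song--Song \cite{HJKSS} carry out an induction of the second kind with two families of parameters. Among related works, Matsumura--Sugimoto \cite{MS} treat the factorial case, Iwao \cite{Iwao} derives a fermionic presentation from the determinant, and Adilzhan--Yeliussizov \cite{AY} use flows on planar graphs to obtain determinants for symmetric functions defined by triples of tableaux.

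The purpose of this paper is to give a direct proof. In the variables $y_k=x_k/(1+\beta x_k)$, each entry of the matrix in (\ref{eqIntro}) counts pairs of weakly increasing words. One word lists the numbers in a row, and the other records the columns in which they are placed. When two adjacent rows violate column strictness, we exchange the initial segments of \emph{both} words. This reverses the sign, and only the tableaux survive. The argument needs no induction, no divided differences and no row or column operations.

At $\beta=0$ our involution is an exchange of the kind used in \cite{GV}. The idea of cutting two sequences at shifted positions is borrowed from Krattenthaler's enumeration of nonintersecting paths by their turns \cite{Krattenthaler}. Multiset-valued tableaux and the change of variables are also known; see Lam--Pylyavskyy \cite{LP} and Yeliussizov \cite{Yeliussizov}. The form that (\ref{eqIntro}) takes in the variables $y$ is a specialization of \cite[Theorem 1.4]{HJKSS}. Our contribution is the proof, which uses none of these results.

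In Section \ref{secSkew}, we check that the involution also gives Matsumura's formula for skew shapes with upper and lower flags. We do not treat the further generalizations in \cite{HJKSS} and \cite{MS}.

\section{Flagged Grothendieck polynomials}\label{secMain}
Fix $\lambda$ and $f$ as above, and denote the box in row $i$ and column $c$ by $(i,c)$. A \emph{flagged set-valued tableau} $T$ assigns a nonempty subset $T(i,c)$ of $\{1,\dots,f_i\}$ to each box of $\lambda$, in such a way that
\begin{equation}\label{eqTab}
\max T(i,c)\leq\min T(i,c+1),\qquad \max T(i,c)<\min T(i+1,c)
\end{equation}
whenever the boxes involved exist. Allowing finite multisets in place of sets gives the \emph{flagged multiset-valued tableaux}. We denote the two families by $\FSVT(\lambda,f)$ and $\FMVT(\lambda,f)$. Let $|T|$ be the number of entries of $T$ and $x^T$ the product of $x_k$ over its entries $k$, both taken with multiplicity. The two sides of (\ref{eqIntro}) are
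\[
G_{\lambda,f}:=\sum_{T\in\FSVT(\lambda,f)}\beta^{|T|-|\lambda|}x^T,\qquad
\widetilde G_{\lambda,f}:=\det(a_{ij})_{1\leq i,j\leq r},
\]
where $a_{ij}:=\sum_{s\geq0}\binom{i-j}{s}\beta^sG^{[f_i]}_{\lambda_i+j-i+s}\in\ZZ[\beta][[x]]$ and
\begin{equation}\label{eqGm}
\sum_{m\in\ZZ}G_m^{[p]}u^m=\frac{1}{1+\beta u^{-1}}\prod_{k=1}^{p}\frac{1+\beta x_k}{1-x_ku}.
\end{equation}
Such series are read in $\ZZ[\beta]((u^{-1}))[[x]]$. In particular, negative powers of $1+\beta u^{-1}$ and of $u+\beta$ are expanded in $u^{-1}$. We write $[u^m]$ for the coefficient of $u^m$.

\subsection{A change of variables and basic formulas}
Put $y_k:=x_k/(1+\beta x_k)$. Then
\begin{equation}\label{eqY}
x_k=\sum_{n\geq1}\beta^{n-1}y_k^n,\qquad \frac{1+\beta x_k}{1-x_ku}=\frac{1}{1-y_k(u+\beta)}.
\end{equation}
Let $h_n$ be the complete symmetric polynomial of degree $n$, with $h_n=0$ for $n<0$.

\begin{lem}\label{lemTab}
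We have $G_{\lambda,f}=\sum_{T\in\FMVT(\lambda,f)}\beta^{|T|-|\lambda|}y^T$.
\end{lem}
\begin{proof}
Substituting the first identity of (\ref{eqY}) replaces each entry $k$ by any positive number of copies of $k$, with a factor $\beta$ for each extra copy. This does not affect (\ref{eqTab}).
\end{proof}

\begin{lem}\label{lemEntry}
With $m=\lambda_i$, we have
\begin{equation}\label{eqEntry}
a_{ij}=\sum_{N\geq m}\binom{N-1}{m-1}\beta^{N-m}\,h_{N+j-i}(y_1,\dots,y_{f_i}).
\end{equation}
\end{lem}
\begin{proof}
By the binomial theorem, $a_{ij}$ is the coefficient of $u^{m+j-i}$ in the product of $(1+\beta u^{-1})^{i-j}$ and the series (\ref{eqGm}) for $p=f_i$. By (\ref{eqY}), this gives
\begin{equation}\label{eqCoeff}
\begin{split}
a_{ij}&=[u^{m-1}]\,(u+\beta)^{i-j-1}\prod_{k=1}^{f_i}\frac{1}{1-y_k(u+\beta)}\\
&=\sum_{N\geq i-j}h_{N+j-i}(y_1,\dots,y_{f_i})\,[u^{m-1}](u+\beta)^{N-1}.
\end{split}
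\end{equation}
The last coefficient is $\binom{N-1}{m-1}\beta^{N-m}$ if $N\geq m$, and it is $0$ if $N<m$.
\end{proof}

\subsection{The main theorem}
We first read (\ref{eqEntry}) as a generating function.

\begin{defn}\label{dfRow}
An \emph{$(i,j)$-row} is a pair $(C,W)$ of weakly increasing words such that
\begin{itemize}
\item[(R1)] the set of letters of $C$ is $\{1,\dots,\lambda_i\}$;
\item[(R2)] $W$ consists of $r-j$ \emph{dummy} letters $0$, followed by letters from $\{1,\dots,f_i\}$;
\item[(R3)] the lengths of the words satisfy $|W|=|C|+r-i$.
\end{itemize}
Its weight is $\beta^{|C|-\lambda_i}y^W$, where $y^W$ is the product of $y_k$ over the non-dummy letters $k$ of $W$.
\end{defn}

We align $C$ and $W$ at their right ends, and place a letter of $W$ in the box $(i,c)$ when it is aligned with a letter $c$ of $C$. Every box of row $i$ is then nonempty. The first $r-i$ letters of $W$ are left over, and we write them in a \emph{margin} to the left of the boxes (see Example \ref{exm}).

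There are $\binom{N-1}{\lambda_i-1}$ words $C$ of length $N$, and for each of them $W$ has $N+j-i$ non-dummy letters. So Lemma \ref{lemEntry} says that $a_{ij}$ is the total weight of the $(i,j)$-rows. An \emph{array} $X$ consists of a permutation $\sigma\in S_r$ and an $(i,\sigma(i))$-row $(C_i,W_i)$ for each $i$. Its sign is that of $\sigma$ and its weight is the product of the weights of its rows. Expanding the determinant, we obtain
\begin{equation}\label{eqArrays}
\widetilde G_{\lambda,f}=\sum_X\sgn(X)\wt(X),
\end{equation}
where only finitely many arrays contribute to each monomial in $y$.

We call a box $(i,c)$ a \emph{violation of value $a$} if its last letter $a$ is not a dummy, and the box $(i+1,c)$ exists and contains a letter $\leq a$. The main theorem follows from two propositions.

\begin{prop}\label{propFix}
The arrays without violations are the arrays with $\sigma=\id$ whose boxes form a flagged multiset-valued tableau.
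\end{prop}
\begin{proof}
If $\sigma=\id$, the dummies exactly fill the margins, and the absence of violations is the second condition in (\ref{eqTab}). If $\sigma\neq\id$, take the smallest $i$ with $\sigma(i+1)\leq i$, so that $\sigma(i)\geq i$. Then all dummies of row $i$ lie in its margin, while row $i+1$ has more dummies than its margin holds. Hence $(i+1,1)$ contains a dummy and $(i,1)$ is a violation.
\end{proof}

\begin{prop}\label{propInv}
The arrays with a violation admit an involution that preserves weights and reverses signs.
\end{prop}
\begin{proof}
Let $X$ be such an array. Select the violation $(i,c)$ in the rightmost possible column, then with the largest possible value $a$, and then with the smallest possible $i$.

Write $W_i=AA'$, where $A'$ begins with the last letter $a$ of the box $(i,c)$. Write $W_{i+1}=BB'$, where $B$ consists of all letters $\leq a$. The last letter $b$ of $B$ lies in the box $(i+1,c)$. Indeed, this box contains a letter $\leq a$, and if $b$ lay in a column $c'>c$, then $(i,c')$ would be a violation further to the right. Write $C_i=PcP'$ and $C_{i+1}=QcQ'$, where the displayed letters $c$ are those aligned with $a$ and with $b$ respectively. Define $\widehat X$ by interchanging $\sigma(i)$ and $\sigma(i+1)$ and exchanging the initial segments:
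\begin{equation}\label{eqSwap}
\begin{array}{rl}
\text{row } i: & (PcP',\,AA')\\
\text{row } i+1: & (QcQ',\,BB')
\end{array}
\quad\longmapsto\quad
\begin{array}{l}
(QcP',\,BA')\\
(PcQ',\,AB').
\end{array}
\end{equation}

We check that $\widehat X$ is an array. Both $Pc$ and $Qc$ use exactly the letters $1,\dots,c$, which gives (R1). The letters of $A$ and $B$ are at most $a\leq f_i\leq f_{i+1}$, and those of $A'$ and $B'$ are at least $a$. Hence the new words are weakly increasing and respect the flagging, and the dummies move with $A$ and $B$. This gives (R2). Since the margins have sizes $r-i$ and $r-i-1$, we have
\[
|A|-|P|=r-i=|B|-|Q|.
\]
So the exchange preserves $|W|-|C|$ in each row, which gives (R3). As letters have only been redistributed, $\widehat X$ has the same weight as $X$. Its sign is opposite.

It remains to show that the same violation is selected in $\widehat X$. The letters of $A'$ and $B'$ stay in their boxes, and the last letter of $A$ takes the place of $b$. So the columns to the right of $c$ are unchanged, and $(i,c)$ is still a violation of value $a$. In column $c$, only the boxes $(i,c)$ and $(i+1,c)$ can change. Their letters greater than $a$ do not change, and each of them contains a letter $\leq a$ both before and after. Consequently a violation of $\widehat X$ in column $c$ that has value greater than $a$, or has value $a$ and lies above row $i$, would be a violation of $X$ with the same value. There is none, so $(i,c)$ is selected again. The words of $\widehat X$ are then cut as displayed in (\ref{eqSwap}), and a second exchange returns $X$.
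\end{proof}

\begin{exm}\label{exm}
Let $\lambda=(3,2)$ and $f=(4,5)$. The involution pairs the following arrays, both of weight $\beta^3y_1y_2^2y_3^2y_4^2y_5$. The left one has $\sigma=\id$.
\[
\begin{array}{c|c|c|c|}\cline{2-4}
0&1&2\,4&4\\ \cline{2-4}
 &2\,3&3\,5&\multicolumn{1}{c}{}\\ \cline{2-3}
\end{array}
\qquad\longleftrightarrow\qquad
\begin{array}{c|c|c|c|}\cline{2-4}
2&3\,3&4&4\\ \cline{2-4}
 &0&1\,2\,5&\multicolumn{1}{c}{}\\ \cline{2-3}
\end{array}
\]
The selected violation is $(1,2)$, of value $4$. On the left, $C_1=1223$ and $C_2=1122$. The exchanged segments are $A=012$, $B=233$ and $P=12$, $Q=11$.
\end{exm}

\begin{thm}[{\cite[Theorem 2.8]{Matsumura}}]\label{thmMain}
The identity $G_{\lambda,f}=\widetilde G_{\lambda,f}$ holds for all $\lambda$ and $f$. In particular, the determinant is a polynomial in $x$.
\end{thm}
\begin{proof}
By Proposition \ref{propInv}, the arrays with a violation cancel in (\ref{eqArrays}). By Proposition \ref{propFix}, the others contribute $\beta^{|T|-|\lambda|}y^T$ for each $T\in\FMVT(\lambda,f)$. The sum of these terms is $G_{\lambda,f}$ by Lemma \ref{lemTab}.
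\end{proof}

\section{Flagged skew Grothendieck polynomials}\label{secSkew}
Now let $\mu=(\mu_1\geq\cdots\geq\mu_r\geq0)$ satisfy $\mu_i\leq\lambda_i$ for all $i$. Let $f$ and $g$ be sequences of $r$ positive integers such that
\begin{equation}\label{eqFlag}
\mu_i<\lambda_{i+1}\quad\Longrightarrow\quad f_i\leq f_{i+1}\ \text{ and }\ g_i\leq g_{i+1}.
\end{equation}
Define $G_{\lambda/\mu,f/g}$ as the sum of $\beta^{|T|-|\lambda/\mu|}x^T$ over the set-valued tableaux of shape $\lambda/\mu$ whose entries in row $i$ lie in $\{g_i,\dots,f_i\}$. Lemma \ref{lemTab} holds for these tableaux with the same proof. Define $G_m^{[p/q]}$ by (\ref{eqGm}) with the product taken over $q\leq k\leq p$; it is an empty product if $q>p$.\footnote{In the 2017 arXiv version of \cite{Matsumura}, the factor $1+\beta u^{-1}$ is misprinted as $1+\beta^{-1}u$ in this definition. The proofs there use $1+\beta u^{-1}$.} In this section we put
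\[
a_{ij}:=\sum_{s\geq0}\binom{i-j}{s}\beta^sG^{[f_i/g_j]}_{\lambda_i-\mu_j+j-i+s},\qquad
\widetilde G_{\lambda/\mu,f/g}:=\det(a_{ij})_{1\leq i,j\leq r}.
\]

We modify Definition \ref{dfRow} so that the left end of a row remembers $\mu_j$ and $g_j$. Keep (R3), and replace the other two conditions by the following:
\begin{itemize}
\item[(R1$'$)] the set of letters of $C$ is $\{c\in\ZZ\mid\mu_j<c\leq\lambda_i\}$;
\item[(R2$'$)] $W$ consists of $r-j$ dummy letters $g_j-\frac12$, followed by letters from $\{g_j,\dots,f_i\}$.
\end{itemize}
The weight is now $\beta^{|C|-\lambda_i+\mu_j}y^W$. Arrays and violations are defined as before. Note that row $i$ of an array has boxes in the columns $\mu_{\sigma(i)}<c\leq\lambda_i$.

\begin{lem}\label{lemSkew}
The total weight of the $(i,j)$-rows is $a_{ij}$. If $i>j$ and $\lambda_i\leq\mu_j$, then $a_{ij}=0$.
\end{lem}
\begin{proof}
The computation (\ref{eqCoeff}) holds with $m=\lambda_i-\mu_j$ and the variables $y_{g_j},\dots,y_{f_i}$. For $m\geq1$ we conclude as in Section \ref{secMain}. Suppose that $m\leq0$. Then $C$ is empty and $W$ must have $j-i$ non-dummy letters. If $i>j$, there are no such rows, and (\ref{eqCoeff}) vanishes because every $(u+\beta)^{N-1}$ in it is a polynomial. If $i\leq j$, then $\lambda_i\geq\mu_i\geq\mu_j$ forces $m=0$. Only $N=0$ contributes to (\ref{eqCoeff}), and both quantities equal $h_{j-i}(y_{g_j},\dots,y_{f_i})$.
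\end{proof}

\begin{prop}\label{propSkew}
If $f$ and $g$ are weakly increasing, then Propositions \ref{propFix} and \ref{propInv} hold for the shape $\lambda/\mu$ with the flagging $f/g$.
\end{prop}
\begin{proof}
For Proposition \ref{propFix}, the case $\sigma=\id$ is unchanged. If $\sigma\neq\id$, choose $i$ as before, so that $j:=\sigma(i+1)\leq i\leq\sigma(i)$. Row $i+1$ has more dummies than its margin holds, so the box $(i+1,\mu_j+1)$ exists and contains $g_j-\frac12$. The box above it exists because $\mu_{\sigma(i)}\leq\mu_j<\lambda_{i+1}\leq\lambda_i$. Its letters are not dummies, so they are at least $g_{\sigma(i)}\geq g_j$. Hence it is a violation.

For Proposition \ref{propInv}, we use the same selection rule and the same exchange (\ref{eqSwap}). The shape and the flagging enter that proof in only three places.
\begin{itemize}
\item[(1)] The box $(i,c')$, used to locate $b$, exists because $\mu_{\sigma(i)}<c<c'\leq\lambda_{i+1}\leq\lambda_i$.
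\item[(2)] The words $Pc$ and $Qc$ use the letters $\mu_{\sigma(i)}+1,\dots,c$ and $\mu_{\sigma(i+1)}+1,\dots,c$ respectively. This gives (R1$'$).
\item[(3)] The dummies of $W_i$ precede $a$, so they lie in $A$. Those of $W_{i+1}$ are equal to its smallest letter, so they lie in $B$. The letters of $A'$ and $B'$ are thus integers $\geq a$. Moreover $a\geq g_{\sigma(i)}$, and $a\geq b\geq g_{\sigma(i+1)}-\frac12$ gives $a\geq g_{\sigma(i+1)}$. So the lower bounds in (R2$'$) hold, and the upper bounds follow from $a\leq f_i\leq f_{i+1}$ as before.
\end{itemize}
The rest of the proof applies word for word.
\end{proof}

\begin{thm}[{\cite[Theorem 4.7]{Matsumura}}]\label{thmSkew}
Under the condition \textup{(\ref{eqFlag})}, the identity $G_{\lambda/\mu,f/g}=\widetilde G_{\lambda/\mu,f/g}$ holds.
\end{thm}
\begin{proof}
If $\mu_l\geq\lambda_{l+1}$, then the first $l$ rows of $\lambda/\mu$ share no column with the others, and $a_{ij}=0$ for $j\leq l<i$ by Lemma \ref{lemSkew}. So both sides factor according to these two groups of rows. After cutting at every such $l$, we may assume by (\ref{eqFlag}) that $f$ and $g$ are weakly increasing. By Lemma \ref{lemSkew}, the determinant is the signed sum of the weights of all arrays. By Proposition \ref{propSkew}, only the flagged multiset-valued tableaux remain, and their total weight is $G_{\lambda/\mu,f/g}$.
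\end{proof}

\end{document}
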